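\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Pontryagin dualities between countable groups]{On Pontryagin dualities between countable Abelian groups}
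\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\times H\to\TT$ be an arbitrary non-degenerate pairing of countably infinite Abelian groups. We prove that $G$ has a reflexive group topology whose character group is exactly $H$ if and only if $G$ has infinite exponent. In this case there are $2^\cc$ such topologies for which both $G$ and its dual are complete. So every metrizable precompact group topology on a countable Abelian group of infinite exponent is the Bohr modification of a complete reflexive one. For a symmetric pairing the topology can be made self-dual. In particular, $\ZZ$ and $\QQ$ carry complete group topologies in which they are their own Pontryagin duals. We also describe all countable Abelian groups which admit a self-dual topology. None of the groups we construct has the Schur property.
\end{abstract}

\maketitle

\section{Introduction}

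{\bf Reflexive groups and their dualities}.
All groups are Abelian and all group topologies are Hausdorff. The circle group is $\TT=\RR/\ZZ$. For an abstract group $G$, the compact group of all homomorphisms $G\to\TT$ is written $G^\ast$.

(A) {\it Reflexivity}. Let $X^\wedge$ be the group of continuous characters of a topological group $X$, with the compact-open topology. The group $X$ is {\it reflexive} if the evaluation map $X\to X^{\wedge\wedge}$ is a topological isomorphism. Locally compact Abelian (LCA) groups are reflexive by the Pontryagin--van Kampen theorem. In 1948 Kaplan \cite{Kap} extended this theorem to products of LCA groups and asked for a description of all reflexive groups. His question has guided the subject since then (see \cite{CDM}).

The known reflexive groups include Banach spaces \cite{Smith}, complete metrizable nuclear groups \cite{Aus, Ban}, some non-compact pseudocompact groups \cite{ACDT, GM} and some non-discrete $P$-groups \cite{GRT}. Gabriyelyan \cite{GaQ, GaR} found non-discrete reflexive topologies on $\ZZ$ and on every group of infinite exponent. In the opposite direction, Au{\ss}enhofer and Gabriyelyan \cite{AG} showed that a countable reflexive group of finite exponent is discrete.

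(B) {\it Dualities}. A {\it duality} $(G,H)$ is a pair of groups with a bi-additive map $\la\cdot,\cdot\ra:G\times H\to\TT$ which separates the points of both groups. We regard $H$ as a dense subgroup of $G^\ast$, and $G$ as a dense subgroup of $H^\ast$. The induced topologies $\sigma(H,G)$ and $\sigma(G,H)$ are the {\it weak} topologies. A group topology $\tau$ on $G$ is {\it compatible} with $(G,H)$ if $H$ is the group of all $\tau$-continuous characters. By \cite{CoR}, this says that $\sigma(G,H)$ is the Bohr modification of $\tau$.

Each reflexive group $X$ gives a duality $(X,X^\wedge)$. So Kaplan's question contains the following one.

\begin{problem} \label{prob1}
Which dualities have a compatible reflexive topology, and how many such topologies can there be?
\end{problem}

(C) {\it Respected properties}. A maximally almost periodic group {\it respects compactness} if its weakly compact sets are compact. It has the {\it Schur property} if its weakly convergent sequences converge. Compactness is respected by LCA groups (Glicksberg \cite{Gli}), by nuclear groups \cite{BaMP} and by locally quasi-convex Schwartz groups \cite{Aus2}. If a reflexive group and its dual both respect compactness, then the reflexive topology in Problem \ref{prob1} is unique (Remark \ref{rUnique}).

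The groups $\mathfrak{F}_0(X)$ of $X$-valued null sequences with the uniform topology behave differently.

\begin{fact}[{\cite[\S 6]{GaN}; see also \cite{DMPT}}] \label{fNull}
If $X$ is a non-trivial compact connected metrizable group, then $\mathfrak{F}_0(X)$ is a reflexive monothetic Polish group which has a countable dual and fails the Schur property.
\end{fact}

In this example only one member of the dual pair is countable. The same is true of the topologies on countable groups built in \cite{GaQ, GaR}, and there is a general reason for it. If an infinite reflexive group $X$ is metrizable or a $k_\omega$-space, then one of $X$, $X^\wedge$ is completely metrizable \cite{Aus, Cha}. If that group is countable, it is discrete, and then the other one is infinite and compact. We know of no earlier example of an infinite reflexive group $X$ with both $X$ and $X^\wedge$ countable.

(D) {\it Self-duality}. A group $X$ is {\it self-dual} if it is topologically isomorphic to $X^\wedge$. The classical examples are finite groups, local fields, adele groups, and products $Y\times Y^\wedge$ with $Y$ reflexive. Tkachenko \cite{Tka} constructed non-compact pseudocompact examples, which are necessarily uncountable.

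\begin{problem} \label{prob2}
Is there a countably infinite self-dual group? Which countable groups admit a self-dual topology?
\end{problem}

{\bf The main results}.
Our first theorem solves Problem \ref{prob1} for all dualities of countable groups. It turns out that the exponent is the only obstruction.

\begin{theorem} \label{t1}
For a duality $(G,H)$ of countably infinite groups the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $G$ has infinite exponent.
\item[{\rm (ii)}] $G$ has a compatible reflexive topology.
\item[{\rm (iii)}] $G$ has $2^\cc$ compatible reflexive topologies $\tau$ such that $(G,\tau)$ and $(G,\tau)^\wedge$ are complete and all their sequentially continuous characters are continuous.
\end{enumerate}
\end{theorem}

A duality $(X,X)$ is {\it symmetric} if $\la x,y\ra=\la y,x\ra$ for all $x,y\in X$. For such a duality Theorem \ref{t1} gives two topologies on $X$ which are dual to each other. The second theorem makes them equal.

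\begin{theorem} \label{t2}
Let $(X,X)$ be a symmetric duality, where $X$ is a countable group of infinite exponent. Then $X$ has $2^\cc$ complete reflexive topologies for which $x\mapsto\la\cdot,x\ra$ is a topological isomorphism of $X$ onto $X^\wedge$.
\end{theorem}

The third theorem solves Problem \ref{prob2}. Here $tX$ is the torsion subgroup of $X$, $p^\omega X=\bigcap_n p^nX$ and $Y[p]=\{y\in Y: py=0\}$. Dimensions are taken over the field with $p$ elements.

\begin{theorem} \label{t3}
For a countably infinite group $X$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $X$ admits a self-dual group topology.
\item[{\rm (ii)}] $X$ admits $2^\cc$ complete reflexive self-dual group topologies.
\item[{\rm (iii)}] $X$ has infinite exponent, and $\dim\,(p^\omega X)[p]\leq\dim X/(pX+tX)$ for every prime $p$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{cMain}
{\rm (i)} The group $\ZZ$ has $2^\cc$ pairwise non-isomorphic complete self-dual topologies.

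{\rm (ii)} Every countably infinite subgroup of $\TT$ is the character group of a complete reflexive topology on $\ZZ$.

{\rm (iii)} Any two non-zero countable torsion-free groups carry complete group topologies in which each is the Pontryagin dual of the other.
\end{corollary}

\begin{remark}
(1) The number $2^\cc$ is the largest possible, since a countable set has only $2^\cc$ topologies. The countability of $H$ cannot be dropped from Theorem \ref{t1}, even for $G=\ZZ$ (Example \ref{eUnc}). We do not solve Problem \ref{prob1} for uncountable groups.

(2) Every group produced by Theorems \ref{t1} and \ref{t2} fails the Schur property, and so does its dual (Proposition \ref{pSchur}). Thus a reflexive group with a countable dual and without the Schur property, as in Fact \ref{fNull}, can be cyclic, complete and self-dual.

(3) By Theorem \ref{t3}, the groups $\QQ$ and $\ZZ\oplus\QQ/\ZZ$ admit self-dual topologies, while $\QQ/\ZZ$ and $\QQ\oplus\ZZ(p^\infty)$ do not.

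(4) Uniform convergence on null sequences of characters was used earlier to produce compatible topologies, notably in \cite{AB, DMPT}; see also \cite{Bar}. The main outside tool in our proofs is the theorem that countable subgroups of compact metrizable groups are characterized (Fact \ref{fChar}). No axioms beyond ZFC are used.
\end{remark}

In Section \ref{secAux} we reduce reflexivity to the existence of two mutually orthogonal families of null sequences. The core of the article is Section \ref{secCore}, where such families are built. Theorems \ref{t1}, \ref{t2} and \ref{t3} are then derived in Sections \ref{sec1}, \ref{sec2} and \ref{sec3}. Section \ref{secOpen} lists some questions.

\section{Auxiliary results} \label{secAux}

For $t\in\TT$, let $[t]$ be its representative in $(-1/2,1/2]$ and put $|t|:=|[t]|$. A real number used as an element of $\TT$ is taken modulo $1$.

\subsection{Orthogonal families of weakly compact sets}

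Let $(G,H)$ be a duality. We identify a weakly null sequence $(a_n)$ with the weakly compact set $\{0\}\cup\{a_n:n\in\NN\}$.

\begin{definition}
Weakly compact sets $A\subseteq G$ and $B\subseteq H$ are {\it orthogonal}, written $A\perp B$, if the pairing is jointly continuous on $A\times B$ for the weak topologies. If $\cA$ is a family of weakly compact subsets of one of the two groups, then $\cA^\perp$ is the family of all weakly compact subsets of the other group which are orthogonal to every member of $\cA$.
\end{definition}

As for any relation, $\cA\subseteq\cA^{\perp\perp}$ and $\cA^{\perp\perp\perp}=\cA^\perp$. The family $\cA^\perp$ contains the finite sets. It is closed under finite unions, translations and passing to weakly closed subsets.

The non-zero points of a weakly null sequence are isolated in it. Hence, for weakly null sequences,
\begin{equation} \label{eOrth}
(a_m)\perp(b_n)\quad\Longleftrightarrow\quad \la a_m,b_n\ra\to0\ \mbox{ as } m,n\to\infty .
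\end{equation}

A family $\cA$ of weakly compact subsets of $G$ {\it characterizes} $H$ if, for each $\psi\in G^\ast\setminus H$, there is a weakly null sequence $(a_n)\in\cA$ with $\psi(a_n)\not\to0$. Families characterizing $G$ are defined in the same way. We write $\tau_\cA$ for the topology on $H$ of uniform convergence on the members of $\cA$, and likewise $\tau_\cB$ on $G$.

\begin{proposition} \label{pCrit}
Suppose that $\cB=\cA^\perp$, $\cA=\cB^\perp$, $\cA$ characterizes $H$, and $\cB$ characterizes $G$. Then:
\begin{enumerate}
\item[{\rm (1)}] $\cA$ and $\cB$ are the families of all compact subsets of $(G,\tau_\cB)$ and $(H,\tau_\cA)$, respectively.
\item[{\rm (2)}] The pairing identifies each of $(G,\tau_\cB)$ and $(H,\tau_\cA)$ with the dual of the other. In particular, both groups are reflexive.
\item[{\rm (3)}] Both groups are complete, and their sequentially continuous characters are continuous.
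\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry it suffices to treat $G$. The topology $\tau_\cB$ is finer than the weak one. So $K\subseteq G$ is $\tau_\cB$-compact exactly when it is weakly compact and the two topologies agree on $K$. They agree exactly when, for every $B\in\cB$, the natural map from $(K,\sigma(G,H))$ to $C(B,\TT)$ with the uniform metric is continuous. As $B$ is compact, this means that $K\perp B$. This proves (1).

Each element of $H$ is a $\tau_\cB$-continuous character. Conversely, let $\psi\in G^\ast$ be sequentially continuous. By (1), every weakly null sequence in $\cA$ is $\tau_\cB$-null, so $\psi$ tends to $0$ along it. Hence $\psi\in H$. By (1) again, the compact-open topology on $H$ is $\tau_\cA$. This gives (2) and the second part of (3).

A Cauchy net in $(G,\tau_\cB)$ converges, uniformly on each $B\in\cB$, to some $\chi\in H^\ast$. Then $\chi$ is weakly continuous on each $B\in\cB$. Since $\cB$ characterizes $G$, we get $\chi\in G$. Thus $G$ is complete.
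\end{proof}

\subsection{Gram matrices of weakly small elements} \label{ssGram}

We treat two situations at once.
\begin{enumerate}
\item[(S)] $(X,X)$ is a symmetric duality. The only {\it component} is $X$, and it is its own {\it partner}. We put $X_+=X_-=X$.
\item[(D)] $(G,H)$ is a duality, $X=G\oplus H$ and $\la g+h,g'+h'\ra:=\la g,h'\ra+\la g',h\ra$. The {\it components} are $X_+=G$ and $X_-=H$, and each is the {\it partner} of the other.
\end{enumerate}
In both cases $(X,X)$ is a symmetric duality, and we assume that $X$ is countable and has infinite exponent. Then each component has infinite exponent, because the two groups of a duality have the same exponent.

An element of a component is called {\it homogeneous}. Elements of components which are not partners have pairing $0$. For a finite set $F\subseteq X$ we put
\[
\|x\|_F:=\max\{|\la x,f\ra| : f\in F\cup\{0\}\}.
\]

Given components $Y_1,\dots,Y_N$, a matrix $(\theta_{ab})\in\TT^{N\times N}$ is {\it admissible} if it is symmetric and $\theta_{ab}=0$ whenever $Y_a$ and $Y_b$ are not partners.

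\begin{lemma} \label{lGram}
Let $(\theta_{ab})$ be admissible, let $F\subseteq X$ be finite and let $\eta>0$. Then there are $x_a\in Y_a$ such that $\|x_a\|_F\leq\eta$ and $|\la x_a,x_b\ra-\theta_{ab}|\leq\eta$ for all $a,b\leq N$.
\end{lemma}

\begin{proof}
The admissible matrices form a torus $M$. For a weak neighborhood $W$ of zero, let $C_W\subseteq M$ be the closure of the set of matrices $(\la x_a,x_b\ra)$ with $x_a\in W\cap Y_a$. Put $C:=\bigcap_W C_W$. We must show that $C=M$.

The set $C$ is closed and contains $0$. Let $\theta,\theta'\in C$. Choose weakly small $x_a$ whose matrix is close to $\theta$. Then choose weakly small $x'_a$ whose matrix is close to $\theta'$ and for which all $\la x'_a,x_b\ra$ are close to $0$. The matrix of the elements $x_a+x'_a$ is close to $\theta+\theta'$. So $C$ is a closed subsemigroup of a compact group, and hence a subgroup.

Assume that $C\neq M$. Then a non-zero character $\chi(\theta)=\sum m_{ab}\theta_{ab}$ vanishes on $C$. Here $m_{ab}\in\ZZ$, and the sum runs over those $a\leq b$ for which $Y_a$ and $Y_b$ are partners. By compactness, $|\chi|\leq1/12$ on some $C_W$. Take a weak neighborhood $U$ of zero with $U+U\subseteq W$. We claim that there are partners $Y,Y'$ and an integer $m\neq0$ such that
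\begin{equation} \label{eSmall}
|\la mx,y\ra|\leq1/4\quad\mbox{for all } x\in U\cap Y,\ y\in U\cap Y'.
\end{equation}
If some $m_{aa}\neq0$, we are in case (S), and $|m_{aa}\la x,x\ra|\leq1/12$ on $W$. Applying this to $x$, $y$ and $x+y$ gives (\ref{eSmall}) with $m=2m_{aa}$. Otherwise take any $m=m_{ab}\neq0$ and let all elements except $x_a$ and $x_b$ be zero.

Since $Y'$ is dense in $Y^\ast$, the closure of $U\cap Y'$ is a neighborhood of zero in the compact group $Y^\ast$. Only finitely many continuous characters of a compact group are bounded by $1/4$ on a given neighborhood of zero. So $m(U\cap Y)$ is finite by (\ref{eSmall}). Finitely many translates of $U\cap Y$ cover $Y$, and therefore $mY$ is finite. This is impossible, because $Y$ has infinite exponent.
\end{proof}

\subsection{Characterizing sequences and groups of finite exponent}

The next theorem was proved for the circle in \cite{BDS}.

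\begin{fact}[{\cite{DK}, \cite[Theorem 3.1]{BSW}}] \label{fChar}
Let $L$ be a countable subgroup of a compact metrizable group $K$. Then there is a sequence $(u_i)$ of continuous characters of $K$ such that $L=\{\psi\in K: u_i(\psi)\to0\}$.
\end{fact}

\begin{lemma} \label{lSign}
Let $0<\rho\leq1/4$ and let $t_1,\dots,t_k\in\TT$ satisfy $\sum|t_a|\geq\rho$. Then $|\sum\varepsilon_at_a|\geq\rho$ for some $\varepsilon_a\in\{0,\pm1\}$.
\end{lemma}

\begin{proof}
We may assume that $|t_a|<\rho$ and, after changing signs, that $[t_a]\geq0$ for all $a$. The first partial sum of the numbers $[t_a]$ which reaches $\rho$ is less than $2\rho\leq1/2$.
\end{proof}

For reflexive groups the following lemma is contained in \cite{AG}. We need it for an arbitrary isomorphism with the bidual.

\begin{lemma} \label{lBounded}
Let $Y$ be a topological group of finite exponent which is topologically isomorphic to $Y^{\wedge\wedge}$. If $Y$ and $Y^\wedge$ are countable, then $Y$ is finite.
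\end{lemma}

\begin{proof}
All characters of $Y$ and of $Y^\wedge$ take values in one finite subgroup of $\TT$. So the annihilators of compact sets are open subgroups which form bases at zero in $Y^\wedge$ and in $Y^{\wedge\wedge}\cong Y$. An infinite discrete group has uncountably many characters. Hence all open subgroups of $Y$ and of $Y^\wedge$ have finite index.

An open subgroup of $Y$ is determined by its annihilator, which is a finite subset of the countable group $Y^\wedge$. Thus $Y$ is precompact and metrizable. If $K\subseteq Y$ is compact, its annihilator has finite index in $Y^\wedge$. Since $Y^\wedge$ separates the points of $Y$, the set $K$ is finite. So the metrizable group $Y$ is discrete. Being precompact, it is finite.
\end{proof}

\section{Self-orthogonal characterizing systems} \label{secCore}

In this section $X$, $X_+$ and $X_-$ are as in Subsection \ref{ssGram}. Items (1) and (2) of the next proposition will give reflexivity. The elements $r_n$ and $r'_n$ are a reserve, used later to obtain many topologies and to achieve self-duality.

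\begin{proposition} \label{pCore}
Let $(\theta_n)_{n\geq1}$ be a sequence in $\TT$. There are sets $S_1\supseteq S_2\supseteq\cdots$ of homogeneous elements, and weakly null sequences $(r_n)$ in $X_+$ and $(r'_n)$ in $X_-$, with the following properties.
\begin{enumerate}
\item[{\rm (1)}] $|\la s,s'\ra|\leq4/l$ for all $s\in S_l$ and $s'\in S_l\cup\{r_n,r'_n:n\geq1\}$.
\item[{\rm (2)}] A character $\psi\in X^\ast$ belongs to $X$ if and only if $\sup_{s\in S_l}|\psi(s)|\to0$ as $l\to\infty$.
\item[{\rm (3)}] $|\la r_n,r'_n\ra-\theta_n|\leq4^{-n}$. Every other pairing of one of $r_n,r'_n$ with one of $r_m,r'_m$, where $m\leq n$, has absolute value at most $4^{-n}$.
\end{enumerate}
\end{proposition}

Here is the idea. Fact \ref{fChar} gives elements $e$ which detect every $\psi\notin X$, but their mutual pairings are not controlled. We write each $e$ as $w+z_1+\dots+z_k$ so that the summands have small pairings with one another. If $\psi$ is large at $e$ and small at $w$, then $\psi$ is at least of order $1/k$ at an average piece $z_a$. Adding $k$ pieces of $k$ different elements $e$ restores a large value of $\psi$. The main point is to choose these sums so that any two of them still have a small pairing.

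\subsection{The construction}

Enumerate $X=\{c_1,c_2,\dots\}$. By Fact \ref{fChar} with $K=X^\ast$, there is a sequence $(u_i)_{i\geq1}$ in $X$ such that
\begin{equation} \label{eU}
X=\{\psi\in X^\ast:\psi(u_i)\to0\}.
\end{equation}
In particular, $(u_i)$ is weakly null. In case (D) we replace each $u_i$ by its two coordinates, which preserves (\ref{eU}). So we may assume that all $u_i$ are homogeneous. Put $\eta_n:=4^{-n}(n+1)^{-2}$.

At stage $n\geq1$ we define four finite families $E_n$, $Z_n$, $D_n$, $V_n$. They are indexed families, and each member comes with a specified component containing it. Put
\[
F_n:=\{c_1,\dots,c_n\}\cup\bigcup_{m\leq n}(E_m\cup Z_m).
\]
All these families are empty for $n\leq0$.

Each $e\in E_n$ will have at most one {\it target}, which is a member of $Z_{n-1}$. The family $Z_n$ will consist of $r_n\in X_+$, $r'_n\in X_-$ and the {\it pieces}
\[
z(e,k,a),\qquad e\in E_n,\quad 1\leq a\leq k\leq n,
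\]
where $z(e,k,a)$ has the same component as $e$. We put $N_n:=|Z_n|\geq2$ and $\delta_n:=\eta_{n+2}/(4N_n^2)$.

For $z\in Z_n$ and $z'\in Z_{n-1}\cup Z_n$ we define real numbers
\[
\begin{split}
\mu_1(z,z')&:=\frac{[\la e,z'\ra]}{k}\quad\mbox{if $z=z(e,k,a)$ and $z'$ is the target of $e$},\\
\mu_2(z,z')&:=-\frac{[\la e,e'\ra]}{kj}\quad\mbox{if $z=z(e,k,a)$ and $z'=z(e',j,b)$},\\
\mu_3(z,z')&:=[\theta_n]\quad\mbox{if $\{z,z'\}=\{r_n,r'_n\}$}.
\end{split}
\]
Each of them is $0$ in all remaining cases. Let $\mu:=\mu_1+\mu_2+\mu_3$. These numbers depend on the members of $Z_n$ only through their indices, so they are known once $E_n$ is chosen. The function $\mu$ is symmetric on $Z_n\times Z_n$, and $\mu(z,z')=0$ unless the components of $z$ and $z'$ are partners.

We shall ensure the following conditions.
\begin{enumerate}
\item[(a)] If $e\in E_n$, then $|\la e,f\ra|\leq\eta_n$ for every $f\in F_{n-2}$ and for every $f\in Z_{n-1}$ other than the target of $e$.
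\item[(b)] If $z\in Z_n$, then $\|z\|_{F_{n-2}\cup E_{n-1}\cup E_n}\leq\eta_n$.
\item[(c)] If $z\in Z_n$ and $z'\in Z_{n-1}\cup Z_n$, then $|\la z,z'\ra-\mu(z,z')|\leq\eta_n$.
\item[(d)] Every $d\in D_n$ satisfies $\|d\|_{F_{n-1}\cup E_n\cup D_n\cup V_{n-1}}\leq\delta_n$. For all $z\in Z_n$ and $t\in\TT$ there is $d(z,t)\in D_n$, whose component is the partner of that of $z$, such that $|\la d(z,t),z\ra-t|\leq\delta_n$, and $|\la d(z,t),z'\ra|\leq\delta_n$ for all other $z'\in Z_n$.
\item[(e)] Every $v\in V_n$ satisfies $\|v\|_{F_n}\leq\delta_n$. For every homogeneous $u\in X$ there is $v\in V_n$ in the same component with $\|u-v\|_{D_n}\leq\delta_n$.
\end{enumerate}
Conditions (d) and (e) serve only to continue the induction.

Put $E_1=\emptyset$, $I_1=\emptyset$ and $i_1=0$. For $n=1$ we skip Steps 1 and 2 and take $y_z=0$ in Step 3. In Steps 1 and 2 we have $n\geq2$, and we write $N=N_{n-1}$ and $\delta=\delta_{n-1}$. Then
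\begin{equation} \label{eN}
N(N+1)\delta\leq\eta_n/2.
\end{equation}

{\it Step} 1: {\it the family $E_n$}. Choose $i_n>i_{n-1}$ such that $\|u_i\|_{F_{n-1}}\leq\eta_{n+1}/2$ for all $i>i_n$. Let $I_n:=\{i: i_{n-1}<i\leq i_n\}$. For $i\in I_n$, use (e) to pick $v_i\in V_{n-1}$ in the component of $u_i$ with $\|u_i-v_i\|_{D_{n-1}}\leq\delta$. Put
\[
L_n:=\{u_i-v_i:i\in I_n\}\cup\{v_i:i\in I_{n-1}\}.
\]
Every $u\in L_n$ satisfies
\begin{equation} \label{eL}
\|u\|_{D_{n-1}}\leq\delta\quad\mbox{and}\quad\|u\|_{F_{n-2}}\leq\eta_n/2+\delta.
\end{equation}
For $u=u_i-v_i$ this follows from the choice of $v_i$ and $i_{n-1}$, together with (e). For $u=v_i\in V_{n-2}$ it follows from (d) at stage $n-1$ and (e) at stage $n-2$.

For $u\in L_n$, let $Z(u)$ consist of those $z\in Z_{n-1}$ whose component is the partner of that of $u$. For $z\in Z(u)$ put $d_{u,z}:=d(z,\la u,z\ra)$. The family $E_n$ consists of the following elements, for all $u\in L_n$:
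\begin{itemize}
\item $u-\sum_{z\in Z(u)}d_{u,z}$, which has no target;
\item $p\,d_{u,z}$ for $z\in Z(u)$ and $1\leq p\leq N$, which has target $z$.
\end{itemize}
They all lie in the component of $u$. By (d) and (\ref{eL}), each $e\in E_n$ has $\|e\|_{F_{n-2}}\leq\eta_n/2+(N+1)\delta$, and $|\la e,z\ra|\leq N\delta$ for each $z\in Z_{n-1}$ other than its target. So (a) holds by (\ref{eN}). For the same reasons,
\begin{equation} \label{eED}
\|e\|_{D_{n-1}}\leq(N+1)\delta\quad\mbox{for all } e\in E_n.
\end{equation}

{\it Step} 2: {\it a first approximation to $Z_n$}. For each index $z$ of $Z_n$ put
\[
y_z:=\sum_{z'}d\big(z',\mu(z,z')\big),
\]
where $z'$ runs over the members of $Z_{n-1}$ whose component is the partner of that of $z$. Then $y_z$ lies in the component of $z$. From (d), (\ref{eED}) and (\ref{eN}) we get
\begin{equation} \label{eY}
\begin{split}
\|y_z\|_{F_{n-2}\cup E_{n-1}\cup E_n}&\leq\eta_n/2,\\
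|\la y_z,z'\ra-\mu(z,z')|&\leq\eta_n/2\quad\mbox{for all } z'\in Z_{n-1}.
\end{split}
\end{equation}

{\it Step} 3: {\it the families $Z_n$, $D_n$ and $V_n$}. Let $Q$ be a finite $\delta_n/2$-net in $\TT$. We apply Lemma \ref{lGram} with $\eta=\delta_n/4$ and
\[
F=F_{n-1}\cup\{c_n\}\cup E_n\cup V_{n-1}\cup\{y_z: z\in Z_n\}
\]
to obtain the following elements:
\begin{itemize}
\item $x_z$ in the component of $z$, for each index $z$ of $Z_n$;
\item $d^{z,t}$ in the partner of that component, for each such $z$ and each $t\in Q$;
\item $v^{Y,\varphi}\in Y$, for each component $Y$ and each $Q$-valued function $\varphi$ on the set of pairs $(z,t)$ such that $z$ has component $Y$ and $t\in Q$.
\end{itemize}
The prescribed pairings are
\[
\la x_z,x_{z'}\ra\approx\mu(z,z')-\la y_z,y_{z'}\ra,\qquad
\la d^{z,t},x_z\ra\approx t,\qquad
\la v^{Y,\varphi},d^{z,t}\ra\approx\varphi(z,t),
\]
together with their transposes. All other entries are $0$. This matrix is admissible.

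The member of $Z_n$ with index $z$ is defined to be $y_z+x_z$. We put $D_n:=\{d^{z,t}\}$ and $V_n:=\{v^{Y,\varphi}\}$. Condition (b), and condition (c) for $z'\in Z_{n-1}$, follow from (\ref{eY}). For $z'\in Z_n$ the error in (c) is at most $3\delta_n/4$. The pairing of a member of $D_n\cup V_n$ with $y_z+x_z$ is within $\delta_n/2$ of the value prescribed for $x_z$. As $Q$ is a $\delta_n/2$-net, (d) and (e) follow. The construction is complete.

\begin{lemma} \label{lDetect}
For every $\psi\in X^\ast\setminus X$ there is $\rho\in(0,1/4]$ such that, for infinitely many $n$, some $e\in E_n$ satisfies $|\psi(e)|\geq\rho$.
\end{lemma}

\begin{proof}
By (\ref{eU}), there is $\rho\in(0,1/4]$ with $|\psi(u_i)|\geq4\rho$ for infinitely many $i$. If $i\in I_n$, then $u_i=(u_i-v_i)+v_i\in L_n+L_{n+1}$. So, for infinitely many $n$, some $u\in L_n$ has $|\psi(u)|\geq2\rho$. For such $u$, either $|\psi(u-\sum_z d_{u,z})|\geq\rho$, or $|\psi(d_{u,z})|\geq\rho/N_{n-1}$ for some $z$. In the second case Lemma \ref{lSign} gives $p\in\{1,\dots,N_{n-1}\}$ with $|\psi(p\,d_{u,z})|\geq\rho$.
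\end{proof}

\subsection{Remainders and chains}

For $e\in E_n$ and $1\leq k\leq n$, define the {\it remainder}
\[
w(e,k):=e-\sum_{a=1}^kz(e,k,a).
\]
We call $k$ the {\it level} of $w(e,k)$ and of $z(e,k,a)$. These remainders and the members of $Z_n$ are the {\it basic elements of stage $n$}.

\begin{lemma} \label{lTable}
Let $x$ and $x'$ be basic elements of stages $n$ and $m$, where $m\leq n$. Then $\la x,x'\ra$ is within $4^{-n}$ of a real number, called its {\em main term}, with the following properties.
\begin{enumerate}
\item[{\rm (1)}] The main term is $0$ if $m\leq n-2$.
\item[{\rm (2)}] It is $\mu(x,x')$ if $x\in Z_n$ and $x'\in Z_{n-1}\cup Z_n$.
\item[{\rm (3)}] Its absolute value is at most $1/k$ if one of $x,x'$ is a remainder and the other is a piece of level $k$.
\item[{\rm (4)}] It is $0$ if one of $x,x'$ is a remainder and the other is not a piece.
\end{enumerate}
\end{lemma}

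\begin{proof}
After expanding the remainders, $\la x,x'\ra$ is a signed sum of at most $(n+1)^2$ pairings between $E_n\cup Z_n$ and $E_m\cup Z_m$. We replace each of them by its approximate value from (a)--(c), except that we keep $\la e,e'\ra$ for $e\in E_n$ and $e'\in E_{n-1}\cup E_n$, and we keep the pairing of $e$ with its target. The total error is at most $(n+1)^2\eta_n=4^{-n}$. We write $\simeq$ for this replacement. Items (1) and (2) are now immediate.

Let $m\in\{n-1,n\}$, $e\in E_n$ and $e'\in E_m$. Put $\gamma=[\la e,e'\ra]$, $z_a=z(e,k,a)$, $w=w(e,k)$, $z'_b=z(e',j,b)$ and $w'=w(e',j)$.

For every $z'\in Z_m$ we have $\la e,z'\ra\simeq\sum_a\mu_1(z_a,z')$. This follows from (a) if $m=n-1$, and from (b) if $m=n$. Hence $\la w,z'\ra\simeq-\sum_a\mu_2(z_a,z')$. That is,
\[
\la w,z'_b\ra\simeq\gamma/j,\qquad \la w,r_m\ra\simeq0,\qquad\la w,r'_m\ra\simeq0 .
\]
By (b), $\la w,e'\ra\simeq\gamma$. Therefore $\la w,w'\ra\simeq\gamma-j\cdot\gamma/j=0$.

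For $z\in Z_n$, conditions (b) and (c) give $\la z,w'\ra\simeq-\sum_b\mu(z,z'_b)$. This is $0$ if $z$ is $r_n$ or $r'_n$. For $z=z_a$ it equals $(\gamma-\beta)/k$, where $\beta=[\la e,z'_b\ra]$ if some $z'_b$ is the target of $e$, and $\beta=0$ otherwise. Since $|\beta|,|\gamma|\leq1/2$, we obtain (3) and (4).
\end{proof}

For $e\in E_n$ put $\lambda(e):=(j,b)$ if the target of $e$ is a piece $z(e',j,b)$, and put $\lambda(e):=\ast$ otherwise. A tuple $(e_1,\dots,e_k)$ of members of $\bigcup_nE_n$ is {\it allowed} if:
\begin{itemize}
\item the $e_a$ have the same component and come from pairwise distinct stages, all at least $k$;
\item either all $\lambda(e_a)$ are equal, or they are all pairs and have pairwise distinct first coordinates.
\end{itemize}
A permutation of an allowed tuple is allowed. A {\it chain of level $k$} is an element
\[
\sum_{a=1}^k\varepsilon_a\,z(e_a,k,a),\qquad\mbox{where $(e_1,\dots,e_k)$ is allowed and }\varepsilon_a\in\{0,\pm1\}.
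\]

\begin{proof}[Proof of Proposition \ref{pCore}]
Let $S_l$ be the set of all remainders and chains of level at least $l$. Each member of $S_l$ is homogeneous, and it is a signed sum of basic elements from pairwise distinct stages, all at least $l$. By (b), the sequences $(r_n)$ and $(r'_n)$ are weakly null. Item (3) follows from (b) and (c).

(1) Let $s,s'\in S_l$. Expand $\la s,s'\ra$ into pairings of basic elements and apply Lemma \ref{lTable}. The errors add up to at most
\[
\sum_{m,n\geq l}4^{-\max(m,n)}\leq\sum_{m,n\geq l}2^{-m-n}=4^{1-l}\leq1/l .
\]
So it suffices to bound the sum of the absolute values of the main terms by $3/l$. If both $s$ and $s'$ are remainders, the main term is $0$. If one is a remainder and the other is a chain of level $k$, there are at most three non-zero main terms, each of absolute value at most $1/k$.

Now let $s=\sum_a\varepsilon_az(e_a,k,a)$ and $s'=\sum_b\varepsilon'_bz(e'_b,j,b)$ be chains. There are at most $3k$ pairs $(a,b)$ for which the stages of $e_a$ and $e'_b$ differ by at most $1$. So the terms $\mu_2$ contribute at most $3k/(2kj)\leq3/(2l)$.

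We claim that at most one pair $(a,b)$ is such that $z(e'_b,j,b)$ is the target of $e_a$. For such a pair, $\lambda(e_a)=(j,b)$. If all the values $\lambda(e_1),\dots,\lambda(e_k)$ are equal, this determines $b$. Then $a$ is determined too, because the stage of $e_a$ exceeds that of $e'_b$ by one. If instead these values have distinct first coordinates, then $j$ determines $a$, and $a$ determines $b$. This proves the claim.

The claim also holds with $s$ and $s'$ interchanged. So the terms $\mu_1$ contribute at most $1/(2k)+1/(2j)\leq1/l$, and the total is less than $3/l$.

Finally, let $s'$ be $r_m$ or $r'_m$. The errors add up to at most $\sum_{n\geq l}4^{-n}\leq1/l$. A non-zero main term can come only from a piece of stage $m+1$. There is at most one such piece in $s$, and its main term has absolute value at most $1/(2l)$.

(2) By (a) and (b), a basic element $x$ of stage $n\geq i+2$ satisfies $|\la x,c_i\ra|\leq(n+1)\eta_n\leq4^{-n}$. Hence $\sup_{s\in S_l}|\la s,c_i\ra|\to0$ for every $i$.

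Conversely, let $\psi\in X^\ast\setminus X$, and take $\rho$ from Lemma \ref{lDetect}. There is an infinite sequence of elements $e$, from pairwise distinct stages, with $|\psi(e)|\geq\rho$. We may assume that they have the same component. Only finitely many values of $\lambda$ have a given first coordinate. So, after passing to a subsequence, the values $\lambda(e)$ are either all equal or are pairs with pairwise distinct first coordinates. Thus for every $k$ there is an allowed tuple $(e_1,\dots,e_k)$ with $|\psi(e_a)|\geq\rho$ for all $a$.

We show that $\sup_{s\in S_k}|\psi(s)|\geq\rho/2$. This is clear if $|\psi(w(e_a,k))|\geq\rho/2$ for some $a$. Otherwise
\[
\sum_{b=1}^k|\psi(z(e_a,k,b))|\geq\rho/2\quad\mbox{for every } a\leq k .
\]
Averaging over the $k$ cyclic permutations of the tuple, we find one after which $\sum_a|\psi(z(e_a,k,a))|\geq\rho/2$. Lemma \ref{lSign} now yields a chain $s$ of level $k$ with $|\psi(s)|\geq\rho/2$.
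\end{proof}

\section{Proof of Theorem \ref{t1}} \label{sec1}

Fix a bijection between the positive integers and the finite $0$--$1$ strings. For $\xi\in2^\omega$, let $M_\xi$ be the set of integers corresponding to the initial segments of $\xi$. These sets are infinite, and any two of them have finite intersection. With $r_n$ and $r'_n$ as in Proposition \ref{pCore}, consider the weakly null sequences
\[
R_\xi:=(r_n)_{n\in M_\xi}\quad\mbox{and}\quad R'_\xi:=(r'_n)_{n\in M_\xi}.
\]
By (\ref{eOrth}) and Proposition \ref{pCore}(3), we have $R_\xi\perp R_\zeta$ and $R'_\xi\perp R'_\zeta$ for all $\xi,\zeta$, and $R_\xi\perp R'_\zeta$ for $\xi\neq\zeta$. If $\theta_n$ does not tend to $0$ along $M_\xi$, then $R_\xi\not\perp R'_\xi$.

\begin{proof}[Proof of Theorem \ref{t1}]
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) follows from Lemma \ref{lBounded}.

(i)$\Rightarrow$(iii). Apply Proposition \ref{pCore} in case (D) with $\theta_n=1/2$. Let $\cA_0$ be the family of all sequences $(s_l)$ with $s_l\in S_l\cap G$. Let $\cB_0$ be the family of all sequences $(s_l)$ with $s_l\in S_l\cap H$. These sequences are weakly null by Proposition \ref{pCore}(2).

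Let $\psi\in G^\ast\setminus H$, and extend it to $X=G\oplus H$ by zero on $H$. The extension does not belong to $X$. The sets $S_l$ decrease and lie in $G\cup H$, so Proposition \ref{pCore}(2) gives $(s_l)\in\cA_0$ with $\psi(s_l)\not\to0$. Thus $\cA_0$ characterizes $H$. In the same way, $\cB_0$ characterizes $G$.

For $P\subseteq2^\omega$ put
\[
\cA_P:=\cA_0\cup\{R_\xi:\xi\in P\},\qquad\cB_P:=\cB_0\cup\{R'_\xi:\xi\notin P\}.
\]
By (\ref{eOrth}), Proposition \ref{pCore}(1) and the relations above, $\cB_P\subseteq\cA_P^\perp$. Hence $\cB:=\cA_P^\perp$ and $\cA:=\cB^\perp$ satisfy the hypotheses of Proposition \ref{pCrit}. The topology $\tau_P:=\tau_\cB$ therefore has all the properties listed in (iii).

If $\xi\in P$, then $R_\xi\in\cA$, so $R_\xi$ is $\tau_P$-compact. If $\xi\notin P$, then $R'_\xi\in\cB$ and $R_\xi\not\perp R'_\xi$, so $R_\xi$ is not $\tau_P$-compact. Thus different sets $P$ give different topologies.
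\end{proof}

The next proposition applies to all the groups obtained here and in Section \ref{sec2}, and to their duals.

\begin{proposition} \label{pSchur}
Let $Y$ be a countably infinite complete reflexive group with a countable dual. Then $Y$ contains a weakly null sequence which is not precompact. Consequently, $Y$ respects none of the following: convergent sequences, compactness, sequential compactness, countable compactness, pseudocompactness and functional boundedness.
\end{proposition}

\begin{proof}
A countably infinite group is not compact, so the complete group $Y$ is not precompact. Choose a neighborhood $U$ of zero and a sequence $(x_n)$ with $x_m-x_n\notin U-U$ for $m\neq n$. The weak topology is precompact and metrizable, so we may assume that $(x_n)$ is weakly Cauchy.

Choose $m_n>n$ inductively so that the elements $y_n:=x_{m_n}-x_n$ satisfy $y_n-y_l\notin U$ for $l<n$. This is possible because each $l$ excludes at most one value of $m_n$. The sequence $(y_n)$ is weakly null and is not precompact. Together with $0$, it has all six properties in the weak topology. It has none of them in $Y$, since each implies functional boundedness, and functionally bounded sets are precompact (see \cite[\S\S 2.1 and 4]{GaN}).
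\end{proof}

\begin{remark} \label{rUnique}
Some failure of Glicksberg's theorem is necessary for the non-uniqueness in Theorem \ref{t1}. Indeed, suppose that a reflexive group $(Y,\tau)$ and its dual both respect compactness. Let $\tau'$ be a reflexive topology on $Y$ with the same characters. Compact subsets of $(Y,\tau')^\wedge$ are weakly compact, and hence compact in $(Y,\tau)^\wedge$. So $\tau'\leq\tau$. Since $\tau'$ is finer than the weak topology, $\tau$ and $\tau'$ have the same compact sets. Thus the two dual groups coincide, and $\tau'=\tau$.
\end{remark}

\begin{example} \label{eUnc}
Let $H$ be a non-measurable subgroup of $\TT$. Then $(\ZZ,H)$ has no compatible reflexive topology.

Suppose that $\tau$ is one. For distinct integers $n_i$, the set $\{t\in\TT:n_it\to0\}$ has measure zero by the Riemann--Lebesgue lemma, so it does not contain $H$. Hence $(\ZZ,\tau)$ has no non-trivial convergent sequences, and its compact subsets, being countable, are finite. Therefore $(\ZZ,\tau)^\wedge$ is $H$ with the topology induced from $\TT$. A metrizable group and its dense subgroups have the same dual as topological groups \cite{Aus, Cha}. So $\tau$ is discrete, which forces $H=\TT$, a contradiction.
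\end{example}

\section{Proof of Theorem \ref{t2}} \label{sec2}

We need a family $\cA$ which characterizes $X$ and satisfies $\cA=\cA^\perp$. Call a family {\it isotropic} if $\cA\subseteq\cA^\perp$. Zorn's lemma alone does not give the required equality, because $\cA^\perp$ might contain a weakly null sequence with $\la x_i,x_i\ra\not\to0$. We first use the reserve to exclude all such sequences.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\ell(n)$ be the length of the string corresponding to $n$. Apply Proposition \ref{pCore} in case (S) with $\theta_n=\ell(n)\sqrt2$. Define $R_\xi$ and $R'_\xi$ as in Section \ref{sec1}. For every $\xi$, each point of $\TT$ is a cluster point of $(2\theta_n)_{n\in M_\xi}$. In particular, $R_\xi\not\perp R'_\xi$.

Split $2^\omega$ into two non-empty clopen sets $\Xi_0$ and $\Xi_1$, and fix $P\subseteq\Xi_0$. Let $\cA_P$ consist of:
\begin{itemize}
\item all sequences $(s_l)$ with $s_l\in S_l$;
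\item the sequences $R_\xi$ for $\xi\in P$, and $R'_\xi$ for $\xi\in\Xi_0\setminus P$.
\end{itemize}
By Proposition \ref{pCore}, the family $\cA_P$ is isotropic and characterizes $X$. Moreover, $R_\xi,R'_\xi\in\cA_P^\perp$ for all $\xi\in\Xi_1$.

For a weakly null sequence $\mathbf{x}=(x_i)$, let $\Delta(\mathbf{x})$ be the set of those $\xi\in\Xi_1$ for which $\mathbf{x}\not\perp R_\xi$ or $\mathbf{x}\not\perp R'_\xi$. By (\ref{eOrth}),
\[
\Delta(\mathbf{x})=\bigcup_{q\geq1}\ \bigcap_{N\geq1}\ \bigcup_{i,n\geq N}\big\{\xi\in\Xi_1: n\in M_\xi,\ |\la x_i,r_n\ra|+|\la x_i,r'_n\ra|>1/q\big\}.
\]
This is a Borel set. So it is countable or has cardinality $\cc$ \cite[13.6]{Kec}.

{\it Step} 1. List, possibly with repetitions, all weakly null sequences $(x_i)$ with $\la x_i,x_i\ra\not\to0$ as $\mathbf{x}^\alpha$, $\alpha<\cc$. By transfinite recursion we choose weakly null sequences $\mathbf{a}^\alpha$ such that:
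\begin{enumerate}
\item[($\ast$)] $\Delta(\mathbf{a}^\alpha)$ is countable, the family $\cA_P\cup\{\mathbf{a}^\beta:\beta\leq\alpha\}$ is isotropic, and some member of this family is not orthogonal to $\mathbf{x}^\alpha$.
\end{enumerate}

At step $\alpha$ write $\mathbf{x}=\mathbf{x}^\alpha$ and $\mathcal{C}=\cA_P\cup\{\mathbf{a}^\beta:\beta<\alpha\}$. The set $\Omega:=\bigcup_{\beta<\alpha}\Delta(\mathbf{a}^\beta)$ has cardinality less than $\cc$. For every $\xi\in\Xi_1\setminus\Omega$ we have $R_\xi,R'_\xi\in\mathcal{C}^\perp$. There are three cases.

If $\mathbf{x}\notin\mathcal{C}^\perp$, let $\mathbf{a}^\alpha$ be the zero sequence.

If $\mathbf{x}\in\mathcal{C}^\perp$ and there is $\xi\in\Delta(\mathbf{x})\setminus\Omega$, let $\mathbf{a}^\alpha$ be one of $R_\xi,R'_\xi$ which is not orthogonal to $\mathbf{x}$. Then $\Delta(\mathbf{a}^\alpha)=\{\xi\}$, and ($\ast$) holds.

In the remaining case $\mathbf{x}\in\mathcal{C}^\perp$ and $\Delta(\mathbf{x})\subseteq\Omega$, so $\Delta(\mathbf{x})$ is countable. Pass to a subsequence of $\mathbf{x}$ such that
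\[
\la x_i,x_i\ra\to\theta\neq0\quad\mbox{and}\quad|\la x_i,x_l\ra|\leq1/i\ \mbox{ for } l<i .
\]
Take $\xi\in\Xi_1\setminus\Omega$, and choose $n_1<n_2<\cdots$ in $M_\xi$ with $2\theta_{n_i}\to-\theta$. Define $\mathbf{a}^\alpha=(a_i)$ by
\[
a_i:=x_i+r_{n_i}+r'_{n_i}.
\]
Each of the three summand sequences belongs to $\mathcal{C}^\perp$, and so does their sum. Also $\Delta(\mathbf{a}^\alpha)\subseteq\Delta(\mathbf{x})\cup\{\xi\}$. Since $\xi\notin\Delta(\mathbf{x})$, we have
\[
\la a_i,a_l\ra=\la x_i,x_l\ra+\la r_{n_i}+r'_{n_i},\,r_{n_l}+r'_{n_l}\ra+o(1)\quad\mbox{as } i,l\to\infty .
\]
For $i\neq l$ both terms tend to $0$. For $i=l$ their sum is $\theta+2\theta_{n_i}+o(1)$, which also tends to $0$. Hence $\mathbf{a}^\alpha\perp\mathbf{a}^\alpha$. Finally, $\la a_i,x_i\ra\to\theta\neq0$, so $\mathbf{a}^\alpha\not\perp\mathbf{x}^\alpha$. Thus ($\ast$) holds in this case too.

{\it Step} 2. By Zorn's lemma, $\cA_P\cup\{\mathbf{a}^\alpha:\alpha<\cc\}$ is contained in a maximal isotropic family $\cA$ of weakly compact sets. By maximality, every $K\in\cA^\perp$ with $K\perp K$ belongs to $\cA$. By Step 1,
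\begin{equation} \label{eQ}
\la x_i,x_i\ra\to0\quad\mbox{for every weakly null sequence }(x_i)\in\cA^\perp .
\end{equation}

Assume that some $K\in\cA^\perp$ is not orthogonal to itself. The weak topology is metrizable. So there are weakly convergent sequences $g_i\to g$ and $h_i\to h$ in $K$ such that $\la g_i,h_i\ra$ stays away from $\la g,h\ra$. Put $x_i=g_i-g$ and $y_i=h_i-h$. Both $(x_i)$ and $(y_i)$ are weakly null members of $\cA^\perp$, and
\begin{equation} \label{eXY}
\liminf_i|\la x_i,y_i\ra|>0 .
\end{equation}
Pass to a subsequence along which $|\la x_i,x_l\ra|\leq1/i$ for $l<i$. By (\ref{eQ}), the sequence $(x_i)$ is then orthogonal to itself, so it belongs to $\cA$. Hence $(x_i)\perp(y_i)$, which contradicts (\ref{eXY}).

We conclude that $\cA^\perp=\cA$. Proposition \ref{pCrit}, applied with $G=H=X$ and $\cB=\cA$, shows that $(X,\tau_\cA)$ is complete and reflexive, and that $x\mapsto\la\cdot,x\ra$ is a topological isomorphism onto its dual. For $\xi\in\Xi_0$, the set $R_\xi$ is $\tau_\cA$-compact if and only if $\xi\in P$. So the $2^\cc$ choices of $P$ give distinct topologies.
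\end{proof}

\section{Proof of Theorem \ref{t3}} \label{sec3}

By Theorem \ref{t2}, what remains is an algebraic question.

\begin{lemma} \label{lAlg}
Let $X$ be a countable group such that $\dim\,(p^\omega X)[p]\leq\dim X/(pX+tX)$ for every prime $p$. Then there is a symmetric duality $(X,X)$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and a $p$-basic subgroup $B$ of $X$ \cite[\S\S 32--34]{Fuchs}. Thus $B$ is a direct sum of cyclic groups with generators $b_i$ of orders $p^{n_i}$ and generators $a_l$ of infinite order, and the natural maps $B/p^nB\to X/p^nX$ are isomorphisms. Passing to the inverse limit, we extend the coordinate maps of $B$ to homomorphisms
\[
f_i:X\to\ZZ/p^{n_i}\ZZ\quad\mbox{and}\quad g_l:X\to\ZZ_p,
\]
where $\ZZ_p$ is the ring of $p$-adic integers. Their common kernel is $p^\omega X$, and each $g_l$ vanishes on $tX$.

The images of the $a_l$ generate $X/(pX+tX)$. So there are at least $\dim\,(p^\omega X)[p]$ indices $l$. As $\ZZ(p^\infty)$ is divisible, we can choose homomorphisms $h_l:X\to\ZZ(p^\infty)\subseteq\TT$, one for each $l$, which separate the points of $(p^\omega X)[p]$. Consider the symmetric bi-additive maps
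\[
(x,y)\mapsto\frac{f_i(x)f_i(y)}{p^{n_i}}\qquad\mbox{and}\qquad(x,y)\mapsto g_l(x)h_l(y)+g_l(y)h_l(x).
\]
They take values in the $\ZZ_p$-module $\ZZ(p^\infty)$.

Let $(\varphi_j)_{j\in J}$ be the family of all these maps, for all primes $p$. Extend the summation map from the direct sum $\TT^{(J)}$ to a homomorphism $\Sigma:\TT^J\to\TT$, and put $\varphi(x,y):=\Sigma\big((\varphi_j(x,y))_{j\in J}\big)$. This map is symmetric and bi-additive.

Let $x$ have prime order $p$. The maps belonging to other primes vanish at $(x,y)$ for all $y$. If $f_i(x)\neq0$ for some $i$, then $\varphi(x,b_i)=f_i(x)/p^{n_i}\neq0$. Otherwise $x\in(p^\omega X)[p]$, so $h_l(x)\neq0$ for some $l$, and $\varphi(x,a_l)=h_l(x)\neq0$. In both computations exactly one of the $\varphi_j$ takes a non-zero value.

Now take a homomorphism $\iota:X\to\RR$ with kernel $tX$. As $X$ is countable, there is $\theta\in\RR$ such that
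\[
\la x,y\ra:=\varphi(x,y)+\theta\,\iota(x)\iota(y)
\]
satisfies $\la x,x\ra\neq0$ for all $x\notin tX$. The subgroup $\{x:\la x,\cdot\ra=0\}$ contains no element of infinite order and no element of prime order. Hence it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
The implication (iii)$\Rightarrow$(ii) follows from Lemma \ref{lAlg} and Theorem \ref{t2}, and (ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). Let $\Phi:X\to X^\wedge$ be a topological isomorphism. Then $X\cong X^{\wedge\wedge}$, so $X$ has infinite exponent by Lemma \ref{lBounded}.

Let $x\in(p^\omega X)[p]$. Since $p\Phi(x)=0$, the character $\Phi(x)$ vanishes on $pX$ and on the elements of finite order prime to $p$. Since $\Phi(x)$ is divisible by every power of $p$, it also vanishes on the elements of $p$-power order. So $\Phi$ embeds $(p^\omega X)[p]$ into $(X/(pX+tX))^\ast$. This gives the required inequality if $X/(pX+tX)$ is finite. If that quotient is infinite, the inequality holds because $X$ is countable.
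\end{proof}

\begin{proof}[Proof of Corollary \ref{cMain}]
(i) Apply Theorem \ref{t2} to $\la m,n\ra=mn\sqrt2$. The only automorphisms of $\ZZ$ are $\pm\mathrm{id}$, so distinct group topologies on $\ZZ$ are non-isomorphic.

(ii) An infinite subgroup $H$ of $\TT$ separates the points of $\ZZ$. Apply Theorem \ref{t1} to $(\ZZ,H)$.

(iii) Embed the two groups $G$ and $H$ into $\RR$. Choose $\theta\in\RR$ such that $\theta gh\notin\ZZ$ for all non-zero $g\in G$ and $h\in H$. Apply Theorem \ref{t1} to $\la g,h\ra=\theta gh$.
\end{proof}

\section{Open questions} \label{secOpen}

(I) {\it Uncountable dualities}. Example \ref{eUnc} shows that Problem \ref{prob1} has a different answer once one of the groups is uncountable. The first case to examine is the following.

\begin{problem}
Which subgroups of $\TT$ are character groups of reflexive topologies on $\ZZ$? Under Martin's Axiom, is this true of every infinite subgroup of cardinality less than $\cc$?
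\end{problem}

By Theorem \ref{t3}, every countable torsion-free group admits a self-dual topology.

\begin{problem}
Does every torsion-free group admit a self-dual topology?
\end{problem}

(II) {\it Topological properties}. As noted after Fact \ref{fNull}, an infinite countable reflexive group with a countable dual is neither metrizable nor a $k_\omega$-space. It is consistent that every countable sequential group is of one of these two kinds \cite{HS}. So ZFC does not prove that sequential examples exist.

\begin{problem}
Is it consistent that $\ZZ$ has a sequential self-dual topology?
\end{problem}

The proof of Theorem \ref{t2} uses transfinite recursion and Zorn's lemma.

\begin{problem}
Is there a complete self-dual topology on $\ZZ$ which is a Borel subset of $2^\ZZ$?
\end{problem}

\end{document}
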